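# Onset of Capillary-Gravity Wave Drag on a Rigid Object: Exact Critical Laws in a Channel and on an Open Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of the *wave resistance* at the minimum phase velocity $V_c$ is solved, within linear wave theory, for a rigid three-dimensional hull of arbitrary shape with a pinned contact line. The transition is continuous for every such hull, whether clamped or freely floating. In a channel the drag is proportional to $\mathrm{Re}\sqrt{\epsilon+i\mu}$, where $\epsilon=(V-V_c)/V_c$ and $\mu$ measures the wave damping. This is the square-root law reported in experiments, now with an amplitude and a rounding. On an open surface the drag vanishes only as $1/\ln^2\epsilon$. We also obtain the crossover between the two laws.

---

A body towed along a liquid surface loses momentum to viscous friction and, if it is fast enough, to the waves it radiates. The second loss is the wave drag $F$ [1,2]. On a deep fluid of density $\rho$ and surface tension $\sigma$ the waves obey

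$$\omega^2=gk+\sigma k^3/\rho. \tag{1}$$

Their phase velocity takes its least value, $V_c=(4g\sigma/\rho)^{1/4}$, at $k_c=\sqrt{\rho g/\sigma}$. Steady radiation therefore requires $\epsilon=(V-V_c)/V_c>0$, and the question is how $F$ grows with $\epsilon$.

Kelvin's model replaces the object by a prescribed pressure, and it remains in use [3,4]. For an inviscid fluid it predicts a jump of $F$ at $\epsilon=0$ [3], and a jump was reported by Browaeys *et al.* [5]. Burghelea and Steinberg [6], who used a half-immersed ball in a channel, found instead a continuous transition, which they fitted by $F\propto\sqrt\epsilon$.

Two theories have addressed this observation. Chevy and Raphaël [7] assumed a fixed isotropic pressure profile and adjusted its strength to keep one point of the surface at a given depth. They obtained $F\propto1/\ln^2\epsilon$ and attributed the continuity to the fixed depth. They noted that recovering the measured law would require both a variable profile and the reflections from the channel walls. Chepelianskii *et al.* [8] treated a long submerged cylinder and found $F\propto\sqrt\epsilon$ in a dipolar approximation. They left the three-dimensional problem open.

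In this Letter we solve the three-dimensional problem for a hull of small slope, with and without walls, and with no assumption on the pressure profile. We show that continuity follows from the rigidity of the object and does not need a fixed depth, while the exponent is set by the walls. The method adapts the threshold expansions of low-energy scattering theory [9]. That a real body can remove a resonance of a prescribed source is also known for oscillating bodies in gravity waves [10].

The object moves along $x$, either on an unbounded surface or in a straight channel $|y|<W/2$ whose vertical walls meet the surface at a right angle. We measure lengths in $1/k_c$ and forces in $\sigma/k_c$. The hull covers a bounded Lipschitz region $\Omega$, clear of the walls, and the contact line is pinned to its edge. Its bottom has a small elevation $b\in H^1(\Omega)$.

The hull exerts an unknown load $p$, supported in $\overline\Omega$, which includes the line force at the edge. The surface elevation $\eta$ responds according to

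$$\hat\eta=-\hat p/L,\qquad L=1+k^2-\frac{2u^2k_x^2+4i\mu uk_x\gamma(k)}{k}, \tag{2}$$

where $u=1+\epsilon$. Here $\mu\gamma(k)$ is the decay rate of the wave amplitude in units of $k_cV_c$. The function $\gamma$ is fixed, smooth, positive and bounded, with $\gamma(1)=1$. Rayleigh friction corresponds to $\gamma=1$. The viscous rate $2\nu k^2$, cut off at a microscopic scale, corresponds to $\mu=2\nu k_c/V_c$. The inviscid case means the limit $\mu\to0^+$.

Let $N$ be the space of vertical displacements allowed by the support, a subspace of the span of $1,x,y$. We require that $\eta-b$ coincide on $\Omega$ with an element of $N$, and that the forces and torques $\langle p,v\rangle$, $v\in N$, have given values. A clamped hull has $N=\{0\}$, and a freely floating one has all three displacements. The drag is Havelock's integral [2]

$$F=\langle p,\partial_x\eta\rangle=\int_{\bf k}k_x|\hat p|^2\,\mathrm{Im}\frac1L . \tag{3}$$

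On the open surface $\int_{\bf k}=\int d^2k/4\pi^2$. In the channel it includes the usual sum over transverse cosine modes [11], of which the uniform one contributes $W^{-1}\int dk_x/2\pi$ at $k_y=0$. Finite capillary energy near the hull means that $\|p\|^2=\int_{\bf k}|\hat p|^2/(1+k^2)$ is finite.

Our result is the following. Put $z=\epsilon+i\mu$, with all branches taken from $\mathrm{Im}\,z>0$. *For every hull, support and loading described above, and for all sufficiently small $z\ne0$, the problem has a unique solution, and $F\to0$ as $z\to0$.* At $z=0$ there is a solution, constructed below, that tends far from the hull to a wave of wavenumber $k_c$. This wave is $\mathrm{Re}(Ae^{ik_cx})$ on the open surface, and $\mathrm{Re}(A_\pm e^{ik_cx})$ as $x\to\pm\infty$ in a channel. In physical units three laws hold.

(i) *In a channel of any fixed width,*

$$F=\rho gW\left(|A_+|^2+|A_-|^2\right)\mathrm{Re}\sqrt{z}+O(|z|). \tag{4}$$

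(ii) *On the open surface,*

$$F=\sigma k_c\,\mathrm{Im}\Lambda\,\left|(\Lambda+M)^{-1}A\right|^2+O\!\left(|z|\ln\frac1{|z|}\right),\qquad \Lambda=\frac{\ln(-1/z)}{2\sqrt2\,\pi}. \tag{5}$$

Here $M$ is a real symmetric $2\times2$ matrix acting on $\mathbb C=\mathbb R^2$, which depends only on $\Omega$ and $N$. For $\mu=0$ and $\epsilon>0$ the leading term is $2\sqrt2\pi^2\sigma k_c|A|^2/\ln^2\epsilon$. Equation (5) sums all the logarithmic corrections to it.

(iii) *In a wide channel,* let the hull, its support and its load be symmetric about the axis. Let $W\to\infty$ while $\tau=z(k_cW)^2/2\pi^2$ stays in a compact set that avoids $0,1,4,9,\dots$ Then Eq. (5) holds with the same $A$ and $M$, with error $O((k_cW)^{-1/2})$, and with

$$\Lambda=\frac{\ln[(k_cW)^2/2\pi^2]+S(\tau)}{2\sqrt2\,\pi},\qquad S(\tau)=\lim_{J\to\infty}\Big[\sum_{|j|\le J}\frac1{\sqrt{j^2-\tau}}-2\ln2J\Big]. \tag{6}$$

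To prove these laws we return to reduced units and write the conditions on the hull as an equation for $p$. Let $Q$ be the real Hilbert space of loads supported in $\overline\Omega$ that annihilate $N$. We seek a load with the given forces and torques such that

$$B_z(p,p')\equiv\int_{\bf k}\frac{\hat p\,\overline{\hat p'}}{L}=-\langle p',b\rangle\quad\text{for all }p'\in Q. \tag{7}$$

At $z=0$ the symbol $L$ becomes

$$L_0=(1-k)^2+2k_y^2/k,\qquad 0\le L_0\le1+k^2. \tag{8}$$

It vanishes only at ${\bf k}=(\pm1,0)$. The coupling of a load to this critical wave is $a(p)=\langle p,e^{-ix}\rangle=\hat p(1,0)$.

We first isolate the singular part of $B_z$. Away from $(\pm1,0)$, and on the nonuniform modes of a fixed channel, $|L|\ge c(1+k^2)$ and $|L-L_0|\le C|z|(1+k^2)$. This part of $B_z$ therefore differs from its value at $z=0$ by $O(|z|)\|p\|\|p'\|$, and it contributes $O(\mu)\|p\|^2$ to Eq. (3).

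Let $\chi$ be a smooth cutoff equal to one near $(1,0)$, and put $I_z[f]=2\int_{\bf k}\chi f/L$. Since $L(-{\bf k})=\overline{L({\bf k})}$, the rest of $B_z$ is $\mathrm{Re}\,I_z[\hat p\,\overline{\hat p'}]$, and the rest of $F$ is $\mathrm{Im}\,I_z[k_x|\hat p|^2]$. The loads have compact support, so each derivative of $\hat p$ is bounded by $C\|p\|$ on the support of $\chi$.

On that support $L=G\,(E-i\mu)$, with $G=4uk_x\gamma/k>0$ and a real smooth function

$$E=(k_x-1)^2/4+k_y^2/2-\epsilon+\dots$$

The Morse lemma with a parameter gives coordinates $\boldsymbol\xi$, smooth in $\epsilon$, in which $E-i\mu=\xi^2-t$ with $t=z+O(\epsilon^2)$. To first order, $\boldsymbol\xi=((k_x-1)/2,\;k_y/\sqrt2)$ at $\epsilon=0$. Hence

$$I_z[f]=\int\frac{\Phi\,d^n\xi}{\xi^2-t},$$

where $n=1$ in the channel and $n=2$ on the open surface. The function $\Phi$ is $f$ times a real smooth weight. At $\xi=\epsilon=0$ the weight is $1/(2\pi W)$ for $n=1$ and $1/(2\sqrt2\pi^2)$ for $n=2$.

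Write the average of $\Phi$ over directions as $\Phi(0)+\xi^2\Psi$. On a fixed ball containing the support, $\Psi$ is a Lipschitz function of $\xi^2$. With all integrals taken over this ball,

$$\int\frac{\Phi\,d^n\xi}{\xi^2-t}=[\Phi(0)+t\Psi(0)]K(t)+\int\Psi\,d^n\xi+O(|t|), \tag{9}$$

where $K(t)=\int d^n\xi/(\xi^2-t)$.

Indeed, the left side equals $\Phi(0)K+\int\Psi+t\int\Psi/(\xi^2-t)$. In the last integral replace $\Psi$ by its value at $\xi_0^2=\max(\mathrm{Re}\,t,0)$. The integral changes by $O(1)$, because $|\xi^2-t|\ge|\xi^2-\xi_0^2|$. The substituted value is $\Psi(0)+O(|t|)$, and $tK$ is bounded, which gives Eq. (9). The estimate is uniform as $\mu\to0^+$, and this limit exists for $\epsilon\ne0$ by Plemelj's formula.

Up to a real constant and $O(|t|)$, $K$ equals $\pi/\sqrt{-t}$ for $n=1$ and $\pi\ln(-1/t)$ for $n=2$. It follows that

$$I_z[f]=\Lambda f(1,0)+I_0[f]+O(\delta). \tag{10}$$

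In the channel $\Lambda=1/(2W\sqrt{-z})$ and $\delta=|z|^{1/2}$. On the open surface $\Lambda$ is given by Eq. (5) and $\delta=|z|\ln(1/|z|)$. The linear functional $I_0$ is real on real $f$. When $f(1,0)=0$ it equals $2\int_{\bf k}\chi f/L_0$, taken as a principal value in the channel. Collecting the two parts, we find

$$B_z(p,p')=\mathrm{Re}\big[\Lambda\,a(p)\overline{a(p')}\big]+B_0(p,p')+O(\delta)\|p\|\|p'\|. \tag{11}$$

The form $B_0$ is bounded and symmetric. If $a(p)=0$, then $B_0(p,p')=\int_{\bf k}\hat p\,\overline{\hat p'}/L_0$, and Eq. (8) gives $B_0(p,p)\ge\|p\|^2$.

Rigidity enters at the next step. The functions $1,x,y,\cos x,\sin x$ are linearly independent on any open set. Therefore $a$ maps $Q$ onto $\mathbb C$, and some loads with the given forces and torques have $a=0$. Among these, let $p_0$ minimize $\frac12B_0(p,p)+\langle p,b\rangle$. It exists and is unique by the coercivity just shown.

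The first variation at $p_0$ vanishes on $Q_0=\{p'\in Q:a(p')=0\}$. Hence there is a unique complex number $A$ with

$$B_0(p_0,p')+\langle p',b\rangle=\mathrm{Re}\big[A\,\overline{a(p')}\big]\quad\text{for all }p'\in Q. \tag{12}$$

Equivalently, the surface

$$\eta_0=\mathrm{Re}(Ae^{ix})-\int_{\bf k}\hat p_0\,e^{i{\bf k}\cdot{\bf r}}/L_0$$

satisfies the conditions on the hull at $z=0$.

On the open surface the integrand is integrable near $(\pm1,0)$, so the integral decays at infinity. In the channel it has simple poles, whose principal values give

$$A_\pm=A\pm A',\qquad A'=-\frac iW\,\partial_{k_x}\hat p_0(1,0). \tag{13}$$

Adding $\mathrm{Re}(A_1e^{ix})$ to $b$ leaves $p_0$ unchanged and adds $A_1$ to $A$. The leading coefficients in Eqs. (4) and (5) are thus positive, except possibly for bottom shapes in a set of codimension two.

We can now solve Eq. (7). Let $Q_1$ be the $B_0$-orthogonal complement of $Q_0$ in $Q$. The map $a$ identifies $Q_1$ with $\mathbb C$, and on $Q_1$ the relation $B_0(p,p')=\mathrm{Re}[(Ma(p))\overline{a(p')}]$ defines $M$.

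The first two terms of Eq. (11) are block diagonal on $Q_0\oplus Q_1$. The first block has an inverse of norm at most one. The second is $\Lambda+M$, whose inverse is $O(1/|\Lambda|)$ because $|\Lambda|\to\infty$. A Neumann series then shows that $B_z$ is invertible on $Q$, uniformly for small $z$. This proves existence and uniqueness.

By Eqs. (11) and (12), the difference $\tilde p=p-p_0\in Q$ satisfies

$$B_z(\tilde p,p')=-\mathrm{Re}\big[A\,\overline{a(p')}\big]+O(\delta)\|p'\|.$$

Solving the two blocks, we obtain

$$a(p)=-(\Lambda+M)^{-1}[A+O(\delta)],\qquad\|p-p_0\|=O(\delta+1/|\Lambda|). \tag{14}$$

So the load adjusts until it ceases to drive the critical wave. On the open surface, Eq. (10) with $f=k_x|\hat p|^2$ gives $F=\mathrm{Im}\Lambda\,|a(p)|^2+O(\delta)$. Together with Eq. (14), this is Eq. (5).

In the channel we need the full Eq. (9). Here Eq. (14) reads $a(p)=-2W\sqrt{-z}\,A+O(|z|)$ and $p=p_0+O(|z|^{1/2})$. The point $\xi=0$ lies at $k_x=1+O(\epsilon)$, and there $dk_x/d\xi=2+O(\epsilon)$. For $f=k_x|\hat p|^2$, Eq. (13) then gives

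$$\Phi(0)=\frac{2W}{\pi}|z||A|^2+O(|z|^{3/2}),\qquad\Psi(0)=\frac{2W}{\pi}|A'|^2+O(|z|^{1/2}).$$

We take the imaginary part of Eq. (9) and use

$$|z|\,\mathrm{Im}\frac1{\sqrt{-z}}=\mathrm{Im}\frac z{\sqrt{-z}}=\mathrm{Re}\sqrt z .$$

The result is $F=2W(|A|^2+|A'|^2)\mathrm{Re}\sqrt z+O(|z|)$, which is Eq. (4).

It remains to treat the wide channel. For loads even in $y$, its $\int_{\bf k}$ is the Riemann sum of the open-surface integral over $k_y=2\pi j/W$. By Poisson's formula, the sum and the integral differ by images at distances $jW$. The norms $\|p\|$ in the two geometries are therefore uniformly equivalent. For the part of $1/L_0$ away from $(\pm1,0)$ the images contribute $O(W^{-3})$. This is because that symbol is smooth except at $k=0$, where its least regular term is homogeneous of degree one.

For the singular part, let $\chi$ be supported in $|k_y|<\kappa$, and define in that interval

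$$D_z(k_y)=2\int\frac{dk_x}{2\pi}\frac{\chi f}{L}-\frac{f(1,0)}{2\sqrt{k_y^2/2-z}} .$$

Since $\tau$ avoids the squares, $|k_y^2/2-z|\ge c(k_y^2+|z|)$ at the lattice points. The same bound holds for all $k_y$ if $z$ is replaced by $0$ or by $z_*=-W^{-2}$. In these three cases we estimate $D$ in two ranges.

For $|k_y|\le W^{-1/2}$, apply Eq. (9) with $n=1$ and $k_y$ as a parameter. Then $t=z-k_y^2/2+O(|z|^2+k_y^4)$, which gives $D=O(1)$.

For $|k_y|\ge W^{-1/2}$, the bound $|L|\ge c[(k_x-1)^2+k_y^2]$ gives $|D_z-D_0|\le C|z||k_y|^{-3}$ and $|dD_0/dk_y|\le Ck_y^{-2}$.

Hence the Riemann sum of $D_z$ and the integral of $D_{z_*}$ both equal $\int D_0\,dk_y/2\pi+O(W^{-1/2})$. Up to $O(1/W)$, the sum and the integral of the subtracted terms are $f(1,0)/(2\sqrt2\pi)$ times

$$S(\tau)+2\ln(\kappa W/\pi)\qquad\text{and}\qquad\ln(-2\kappa^2/z_*),$$

respectively. Comparing with the open-surface Eq. (10) at $z_*$, we see that Eq. (10) holds in the wide channel with the same $I_0$, with $\delta=W^{-1/2}$, and with the $\Lambda$ of Eq. (6).

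Odd loads have $a=0$ and decouple from even ones, so restricting to even loads changes neither $A$ nor $M$. Equations (11) and (14) then apply as before, and this proves (iii).

The amplitudes are explicit for a small clamped hull. Let it have a fixed planform of size $r\ll1$, and a smooth bottom with depth $h$, slope $s$ along the motion and no transverse slope at the origin. The bottom $b_*=-h\cos x+s\sin x$ has exactly $p_0=0$ and $A=-h-is$. The difference $b-b_*$ has an extension of $H^1$ norm $O(r^2)$, so coercivity gives $\|p_0\|=O(r^2)$.

Now test Eq. (12) with a bump of width $r$ and unit integral, and with its $x$ derivative. These loads have norm $O(1/r)$, and their values of $a$ tend to $1$ and $i$. Therefore $A$ and $A_\pm$ all equal $-h-is+O(r)$. In physical units, as $r\to0$, the leading term of Eq. (4) becomes

$$F\simeq2\rho gW\,(h^2+s^2/k_c^2)\,\mathrm{Re}\sqrt{\epsilon+i\mu}, \tag{15}$$

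whatever the planform. On the open surface, $s=0$ reproduces the leading term of Ref. [7], including its coefficient.

Adding walls to the fixed profile of Ref. [7] would not give Eq. (15). For $\mu=0$ and $\epsilon>0$ the channel $\Lambda$ is imaginary, so the depth at the centre of a symmetric load stays bounded. The strength of the load would not tend to zero, and $F$ would diverge as $\epsilon^{-1/2}$. The square root arises because the hull suppresses both the cosine and the sine component of its load.

Equation (4) also determines the rounding of the transition. The reduced drag $X=\mathrm{Re}\sqrt z$ satisfies

$$\epsilon X-X^3+\frac{\mu^2}{4X}=0. \tag{16}$$

This has the Ginzburg-Landau form fitted in Ref. [6], except that the constant field is replaced by $\mu^2/4X$, with $\mu$ fixed by the fluid. It gives $X=\sqrt{\mu/2}$ at $V_c$ and $X\simeq\mu/(2\sqrt{|\epsilon|})$ for $-\epsilon\gg\mu$.

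Equation (6) connects the two critical laws. For $\tau\to0$ the term $j=0$ dominates and gives the square root. For large $|\tau|$ off the positive axis, $S\simeq-\ln(-\tau)$ and the open-surface law returns. The formula also predicts a dip of the inviscid drag at each transverse threshold $\epsilon_j=2\pi^2j^2/(k_cW)^2$, where $\Lambda$ diverges.

For water in the 3.6 cm channel of Ref. [6], $\epsilon_1\approx0.11$ and $\mu\approx0.003$, so the walls cannot be neglected near the onset. For the 10 cS oil, $\epsilon_1\approx0.03$ and $\mu\approx0.08$, so damping should mask them.

Thus, in linear theory the onset of wave drag is continuous for every rigid hull with a pinned contact line. Its law is a square root between walls and an inverse squared logarithm without them. The leading laws may occupy a narrow interval, since they require $|\Lambda|$ to exceed the eigenvalues of $M$. When $|\Lambda|$ is much smaller than both eigenvalues, Eq. (5) gives an almost constant inviscid drag above $V_c$, which mimics the jump of Kelvin's model. This is to be expected for a small floating hull, whose load can vary only with zero net force and torque.

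The theory takes the limit of small draft before the limit $z\to0$. It omits skin friction, motion of the contact line and the nonlinear waves seen near $V_c$ under strong forcing [12]. The ball of Ref. [6] did not have small slopes and its channel was curved, so we do not claim a quantitative fit to those data. A shallow disc towed along straight channels of different widths would test Eqs. (6) and (15) directly.

---

[1] J. Lighthill, *Waves in Fluids* (Cambridge University Press, 1978); H. Lamb, *Hydrodynamics*, 6th ed. (Cambridge University Press, 1932).

[2] Lord Kelvin, Proc. R. Soc. London **42**, 80 (1887); T. H. Havelock, Proc. R. Soc. London A **95**, 354 (1918).

[3] E. Raphaël and P.-G. de Gennes, Phys. Rev. E **53**, 3448 (1996). For viscosity see D. Richard and E. Raphaël, arXiv:cond-mat/9909148; for finite size see M. Benzaquen, F. Chevy, and E. Raphaël, arXiv:1109.6200.

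[4] H. Diamant and E. Raphaël, arXiv:2610.15859.

[5] J. Browaeys, J.-C. Bacri, R. Perzynski, and M. I. Shliomis, Europhys. Lett. **53**, 209 (2001).

[6] T. Burghelea and V. Steinberg, Phys. Rev. Lett. **86**, 2557 (2001); Phys. Rev. E **66**, 051204 (2002).

[7] F. Chevy and E. Raphaël, Europhys. Lett. **61**, 796 (2003).

[8] A. D. Chepelianskii, M. Schindler, F. Chevy, and E. Raphaël, Phys. Rev. E **81**, 016306 (2010).

[9] A. Jensen and G. Nenciu, Rev. Math. Phys. **13**, 717 (2001); T. J. Christiansen and K. Datchev, arXiv:2312.13446.

[10] Y. Liu and D. K. P. Yue, J. Fluid Mech. **254**, 251 (1993).

[11] J. V. Wehausen, Adv. Appl. Mech. **13**, 93 (1973).

[12] N. Masnadi and J. H. Duncan, arXiv:1606.00457.
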